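\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{con}[theorem]{Convention}
\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\II{{\mathbb I}}
\def\ii{{\mathcal I}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}
\title{Moving Surface Determinants and Common Roots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, elementary proof of D'Andrea's factorization of the
determinant of moving surfaces of degree $d$ into a power of the moving plane
determinant and a power of the resultant. It covers every $d$, for both tensor
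product and triangular surfaces. The proof rests on one observation: the
matrix becomes block triangular when its columns are expanded at the common
roots of two of the parametrizing polynomials.
\end{abstract}

\section{Introduction}

Consider a rational surface
\begin{equation}\label{param}
(s,t)\longmapsto
\left(\frac{x_1(s,t)}{x_4(s,t)},\ \frac{x_2(s,t)}{x_4(s,t)},\
\frac{x_3(s,t)}{x_4(s,t)}\right),
\end{equation}
where the polynomials $x_i$ have either bi-degree $(m,n)$ (the {\it tensor
product case}) or total degree $n$ (the {\it triangular case}). If there are
no base points, a power of its implicit equation is given by the resultant of
the three polynomials $x_i-X_i\,x_4$, $i=1,2,3$.

The {\it method of moving quadrics} of Sederberg and Chen \cite{SC} replaces
this resultant by a small determinant, whose entries are found by solving two
linear systems. Cox, Goldman and Zhang \cite{CGZ} studied when the method
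succeeds. Guided by the case of plane curves \cite{ZCG}, they conjectured an
identity between the determinants of the two systems. D'Andrea \cite{D1} proved
it, as the case $d=2$ of the formula
\begin{equation}\label{main}
|MS^d|=\pm\,|MP|^{(d+1)d/2}\ \Res(x_1,x_2,x_3)^{(d+1)d(d-1)/6}.
\end{equation}
Here $MP$ and $MS^d$ are the square coefficient matrices of moving planes and
of moving surfaces of degree $d$, and bars denote determinants.

The proof in \cite{D1} writes a power of the resultant as the determinant of a
Koszul complex, by means of the Cayley method and the vanishing of sheaf
cohomology. It then runs two inductions, both based on the Cauchy--Binet
formula, one of them for an auxiliary family of matrices. A second proof, for
$d=2$ and tensor product surfaces, is given in \cite{D2}. It establishes the
irreducibility of $|MP|$ by a double induction, and combines it with
Theorem 4.1 of \cite{CGZ}, which also relies on sheaf cohomology (see
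\cite[Section 3]{Cox}). For other supports, see \cite{KD} and
\cite[Section 3]{D2}.

We obtain (\ref{main}) by a direct computation. At each common root of $x_1$
and $x_2$, these two polynomials are local coordinates. Written in these
coordinates, $MS^d$ is block triangular, and the two exponents can be read off
its diagonal. This proves (\ref{main}) up to a factor which depends only on
$x_1$ and $x_2$. Since the formula is symmetric in $x_1,x_2,x_3$, the factor is
a constant. No complexes, cohomology, syzygies or induction are involved, nor
the irreducibility of $|MP|$. About the resultant we use only its definition
and its degree.

Several ingredients are borrowed. Multiplying a coefficient matrix by a matrix
of values at common roots is the technique of D'Andrea, Krick and Szanto for
subresultants \cite{DKS1}; they treat multiple roots in \cite{DKS2}. Removing
an extraneous factor by permuting the polynomials, and normalizing by pure
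powers, go back to Macaulay \cite{Mac}. A specialization to the corner
monomials is used in \cite{D2} to show that $|MP|$ has content one. The
contribution of this note is the triangular form of $MS^d$ and the proof that
results from it.

Section \ref{prelim} collects the definitions. Formula (\ref{main}) is proved
for tensor product surfaces in Section \ref{tensor}. In Section
\ref{quadrics}, the same roots give a short proof of the other result of
\cite{D1}, the validity of the method for improper parametrizations. Section
\ref{triang} deals with triangular surfaces.

\section{Moving Surfaces and Resultants}\label{prelim}

Fix positive integers $m,n$. We work with affine polynomials in $s,t$, and
unless otherwise stated the coefficients of $x_1,\dots,x_4$ are independent
indeterminates. For $d\geq0$, a space of polynomials $V_d$ is defined by the
table below, together with a surface $Y$ and two integers $N$ and $e$.
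$$
\begin{array}{l|c|c|c|c}
 & \mbox{monomials $s^it^j$ spanning $V_d$} & Y & N & e\\ \hline
\mbox{tensor product} & i<(d+1)m,\ \ j<(d+1)n & \PP^1\times\PP^1 & mn & 2mn\\
\mbox{triangular} & i+j<(d+1)n & \PP^2 & n(n+1)/2 & n^2
\end{array}
$$
Let $B$ be the set of the $N$ monomials of $V_0$. In both cases
\begin{equation}\label{dim}
\dim V_d=\binom{d+1}{2}\,e+(d+1)\,N.
\end{equation}

A {\it moving $d$-surface} is an expression
$\sum_{\mu\in B}A_\mu(X_1,\dots,X_4)\,\mu$ in which the $A_\mu$ are forms of
degree $d$. Thus its bi-degree in $s,t$ is $(m-1,n-1)$, or its degree is $n-1$.
For $d=1,2$ one speaks of moving planes and moving quadrics. It {\it follows}
the surface (\ref{param}) if the substitution $X_i=x_i$ turns it into zero.
Those which follow the surface form the kernel of the matrix whose columns are
the polynomials $x^\gamma\mu$, for $|\gamma|=d$ and $\mu\in B$, written in the
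monomial basis of $V_d$. We shall describe all such matrices by listing their
columns, which determines their determinants up to sign.

\begin{example}\label{ex}
In the tensor product case, put $\sigma=s^m$, $\tau=t^n$ and
$$x_1=1,\qquad x_2=\sigma\tau,\qquad x_3=\sigma+\tau,\qquad x_4=\sigma.$$
Then $x_4^2=x_3x_4-x_1x_2$, so the moving quadrics
$(X_4^2-X_3X_4+X_1X_2)\,\mu$ follow the surface.
\end{example}

Two classical facts will be used.
\begin{enumerate}
\item[(F1)] The resultant $\Res(x_1,x_2,x_3)$ is the irreducible polynomial
over $\ZZ$ in the coefficients of $x_1,x_2,x_3$, unique up to sign, which
vanishes at a complex triple exactly when the homogenized triple has a common
zero in $Y$. It is homogeneous of degree $e$ in the coefficients of each $x_i$
\cite[Chapters 3 and 7]{CLO}. By uniqueness, permuting its arguments changes at
most its sign.
\item[(F2)] Two generic curves $x_1=0$ and $x_2=0$ meet transversally in $e$
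points, all in the affine plane (B\'ezout and Bertini).
\end{enumerate}

\section{Tensor Product Surfaces}\label{tensor}

\subsection{Notation}

For $d\geq1$, let $MS^d$ be the matrix with columns $x^\gamma\mu\in V_d$, where
$|\gamma|=d$, $\gamma_4\leq1$ and $\mu\in B$. Set $MP:=MS^1$ and
$$a:=\binom{d+1}{2},\qquad b:=\binom{d+1}{3}.$$
Denote by $f_1,\dots,f_e$ the $2mn$ polynomials $x_3\mu$ and $x_4\mu$,
$\mu\in B$. The columns of $MS^d$ then fall into two groups:
\begin{align}
&x_1^i\,x_2^j\,x_3^k\,f_l, && i+j+k=d-1,\quad 1\leq l\leq e,\label{colA}\\
&x_1^i\,x_2^j\,\mu, && i+j=d,\quad \mu\in B.\label{colB}
\end{align}
There are $a$ triples $(i,j,k)$ in (\ref{colA}), so $MS^d$ is square by
(\ref{dim}). The average of $k$ over these triples is $(d-1)/3$, so the sum of
the values of $k$ is $b$.

\subsection{The Resultant in Terms of Roots}\label{roots}

This subsection applies to both kinds of surfaces.

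\begin{con}\label{conv}
We identify the coefficients of $x_1$ and $x_2$ with complex numbers which are
algebraically independent over $\QQ$. All the other coefficients, denoted
collectively by $y$, remain indeterminates. This embeds the ring of integer
polynomials in all the coefficients into $\CC[y]$.
\end{con}

Let $z_1,\dots,z_e\in\CC^2$ be the common roots of $x_1$ and $x_2$ given by
(F2). The values $x_3(z_p)$ are linear forms in the coefficients of $x_3$. No
two are proportional, since $1$, $s$ and $t$ occur in $x_3$. By (F1), each of
them divides the resultant, which is a nonzero form of degree $e$ in $\CC[y]$.
This gives Poisson's formula:
\begin{equation}\label{poisson}
\Res(x_1,x_2,x_3)=\rho\,\Pi,\qquad\mbox{where}\quad
\Pi:=\prod_{p=1}^e x_3(z_p)\quad\mbox{and}\quad\rho\in\CC^*.
\end{equation}

\subsection{The Factorization of $|MS^d|$}

\begin{lemma}\label{unit}
For every $d\geq1$, the polynomial $|MS^d|$ takes the value $\pm1$ at an
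integer point. In particular, it is nonzero and has content one.
\end{lemma}

\begin{proof}
Specialize as in Example \ref{ex}. A monomial of $V_d$ has the form
$\sigma^i\tau^j\mu$, with $0\leq i,j\leq d$ and $\mu\in B$. Now
$\sigma^i\tau^j$ is a product of $d$ factors taken from
$1,\sigma,\tau,\sigma\tau$, and hence an integer form of degree $d$ in
$x_1,\dots,x_4$. The relation $x_4^2=x_3x_4-x_1x_2$ lowers its degree in $x_4$
to at most one. So every monomial of $V_d$ is an integer combination of the
columns, and the specialized matrix is invertible over $\ZZ$.
\end{proof}

\begin{proposition}\label{key}
Let $E:=\det\big(f_l(z_p)\big)_{1\leq p,l\leq e}$. For every $d\geq1$ there is
$\kappa_d\in\CC^*$ such that
$$|MS^d|=\kappa_d\,E^a\,\Pi^b.$$
\end{proposition}

\begin{proof}
By transversality, $x_1$ and $x_2$ are local coordinates at each $z_p$, so
every polynomial in $s,t$ can be expanded there as a power series in $x_1,x_2$.
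Consider the following complex linear functionals on $V_d$:
\begin{itemize}
\item for $i+j<d$ and $1\leq p\leq e$, the coefficient of $x_1^ix_2^j$ in the
expansion at $z_p$;
\item any $(d+1)N$ functionals dual to the columns (\ref{colB}). These exist
because those columns have complex entries and, by Lemma \ref{unit}, are
linearly independent.
\end{itemize}
By (\ref{dim}), they are the rows of a square complex matrix $T$. The
functionals of the first kind vanish on the columns (\ref{colB}). Hence,
listing the columns (\ref{colA}) first,
$$T\cdot MS^d=\begin{bmatrix}A&0\\ *&\II\end{bmatrix},$$
where $\II$ is an identity matrix. The expansion at $z_p$ of a column
(\ref{colA}) is
$$x_3(z_p)^k\,f_l(z_p)\cdot x_1^i\,x_2^j\ +\ \mbox{terms of higher degree in }
x_1,x_2.$$
Group the rows and the columns of $A$ according to $(i,j)$, and order these
pairs by increasing $i+j$. Then $A$ is block lower triangular. Its diagonal
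block at $(i,j)$ is $\big(x_3(z_p)^kf_l(z_p)\big)_{p,l}$, with $k=d-1-i-j$, and
has determinant $\Pi^kE$. There are $a$ blocks and the values of $k$ add up to
$b$, so
\begin{equation}\label{prod}
|T|\,|MS^d|=E^a\,\Pi^b.
\end{equation}

It remains to see that $E\neq0$, for then (\ref{prod}) shows that $|T|\neq0$.
Suppose that $\sum_p\lambda_pf_l(z_p)=0$ for all $l$, with
$\lambda_p\in\CC(y)$. For any $d$, the functional
$$g\longmapsto\sum_p\lambda_p\,x_3(z_p)^{1-d}\,g(z_p)$$
vanishes on all the columns (\ref{colA}) and (\ref{colB}), and hence on $V_d$,
by Lemma \ref{unit}. When $d$ is large, the elements of $V_d$ take arbitrary
values at $z_1,\dots,z_e$. So all the $\lambda_p$ are zero.
\end{proof}

\begin{theorem}[D'Andrea]\label{mt}
For every $d\geq1$,
$$|MS^d|=\pm\,|MP|^{(d+1)d/2}\ \Res(x_1,x_2,x_3)^{(d+1)d(d-1)/6}.$$
\end{theorem}

\begin{proof}
Consider the following rational function of the coefficients of the $x_i$:
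$$Q:=\frac{|MS^d|}{|MP|^a\,\Res(x_1,x_2,x_3)^b}.$$
Proposition \ref{key} with $d=1$ reads $|MP|=\kappa_1E$. Together with the
general case and (\ref{poisson}), this gives
$Q=\kappa_d/(\kappa_1^a\rho^b)\in\CC$. In other words, $Q$ does not involve
$y$, and is a rational function of the coefficients of $x_1$ and $x_2$ alone.

A permutation of $x_1,x_2,x_3$ permutes the columns of $MS^d$ and those of
$MP$, so by (F1) it changes at most the sign of $Q$. Since $Q$ is independent
of $x_3$, it is therefore independent of $x_1$ and of $x_2$ as well. Thus
$Q\in\QQ$.

Finally, $|MS^d|$, $|MP|$ and the resultant have content one, by Lemma
\ref{unit} and (F1). Gauss's lemma gives $Q=\pm1$.
\end{proof}

Being an identity over $\ZZ$, the formula remains true when the coefficients
are specialized in any field.

\begin{corollary}[Conjecture 6.1 of \cite{CGZ}]\label{conj}
$|MS^2|=\pm\,|MP|^3\,\Res(x_1,x_2,x_3)$.
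\end{corollary}

\begin{corollary}
Specialize the $x_i$ so that $\Res(x_1,x_2,x_3)\neq0$ and no nonzero moving
plane follows the surface. Then the moving $d$-surfaces which follow it form a
space of dimension $\binom{d+1}{3}mn$.
\end{corollary}

\begin{proof}
The matrix $MS^d$ is invertible, so the dimension is
$\binom{d+3}{3}N-\dim V_d$.
\end{proof}

\section{Moving Quadrics and Improper Parametrizations}\label{quadrics}

We recall the determinant computed by the method, following \cite{CGZ}. For
$\mu\in B$, write $x_4^2\mu$ as a combination of the columns of $MS^2$. This
relation is a moving quadric which follows the surface,
$$\sum_{\nu\in B}A_{\nu\mu}(X)\,\nu=X_4^2\,\mu+\mbox{terms involving }X_1,\ X_2
\mbox{ or }X_3.$$
Set $G:=\det(A_{\nu\mu})$. Then
\begin{equation}\label{G}
G\mbox{ is a form of degree }e,\qquad G(0,0,0,1)=1,\qquad
G(x_1,x_2,x_3,x_4)=0.
\end{equation}
The last equality holds because the row vector $(\nu)_{\nu\in B}$ annihilates
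$(A_{\nu\mu}(x))$.

\begin{theorem}[D'Andrea]\label{mq}
Let $P:=\Res(x_1-X_1x_4,\,x_2-X_2x_4,\,x_3-X_3x_4)$. Then
$$P(X_1,X_2,X_3)=\Res(x_1,x_2,x_3)\ G(X_1,X_2,X_3,1).$$
\end{theorem}

\begin{proof}
It suffices to compare the two sides on the lines
$(X_1,X_2,X_3)=\lambda\,\xi$, with $\xi=(\xi_1,\xi_2,1)\in\QQ^3$, since their
union is Zariski dense. Put $x_i':=x_i-\xi_ix_3$ for $i=1,2$. The coefficients
of $x_1',x_2',x_3,x_4$ are again algebraically independent, so Section
\ref{roots} applies to these polynomials. Let $z_1,\dots,z_e$ be the common
roots of $x_1'$ and $x_2'$. The elements $\lambda_p:=x_3(z_p)/x_4(z_p)$ are
nonzero and distinct.

By (\ref{poisson}) and symmetry, the resultant does not change when a scalar
multiple of one argument is added to another. Using (\ref{poisson}) once more,
$$P(\lambda\xi)=\Res(x_1',x_2',x_3-\lambda x_4)
=\Res(x_1,x_2,x_3)\prod_{p=1}^e\left(1-\frac{\lambda}{\lambda_p}\right).$$
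By (\ref{G}), the polynomial $G(\lambda\xi,1)$ has degree at most $e$ in
$\lambda$ and equals $1$ at $\lambda=0$. It vanishes at each $\lambda_p$,
because $(\lambda_p\xi,1)$ is proportional to $(x_1(z_p),\dots,x_4(z_p))$. So
it equals $\prod_p(1-\lambda/\lambda_p)$.
\end{proof}

\begin{corollary}\label{valid}
Suppose that a complex tensor product surface (\ref{param}) has no base points
and is followed by no nonzero moving plane. Choose coordinates in $\PP^3$ so
that $(0:0:0:1)$ is not on the surface. Then $G(X_1,X_2,X_3,1)$ is a power of
the implicit equation, up to a nonzero constant, whether or not the
parametrization is proper.
\end{corollary}

\begin{proof}
The hypotheses say that $\Res(x_1,x_2,x_3)\neq0$ and $|MP|\neq0$. By Corollary
\ref{conj}, $|MS^2|\neq0$, so $G$ and Theorem \ref{mq} can be specialized. At a
common zero in $Y$ of the $x_i-X_ix_4$ we have $x_4\neq0$, as there are no base
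points. Hence, by (F1), the zero set of $P$ is the affine part of the surface,
which is irreducible.
\end{proof}

\section{Triangular Surfaces}\label{triang}

Now the $x_i$ have total degree $n$, and some columns must be discarded to
obtain square matrices. Fix any set $\ii\subset B$ of $n$ monomials. Let
$MS^d_\ii$ be the matrix with columns $x^\gamma\mu$, for $|\gamma|=d$,
$\gamma_4\leq1$ and $\mu\in B$, except those with $\gamma_4=1$ and $\mu\in\ii$.
Set $MP_\ii:=MS^1_\ii$.

All choices of $\ii$ can be handled at once. Put $r:=N-n=\binom n2$, and let
$w_1,\dots,w_r$ be elements of $V_1$ with new indeterminate coefficients. Let
$MS^d_w$ be the matrix with columns
$$x_1^i\,x_2^j\,x_3^k\,\mu\quad(i+j+k=d,\ \mu\in B),\qquad
x_1^i\,x_2^j\,x_3^k\,w_l\quad(i+j+k=d-1,\ l\leq r).$$
It becomes $MS^d_\ii$ when the $w_l$ are specialized to the polynomials
$x_4\mu$, $\mu\in B\setminus\ii$.

\begin{lemma}\label{unit2}
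For every $d\geq1$, the matrix $MS^d_w$ specializes to a permutation matrix at
an integer point. In particular, $|MS^d_w|$ is nonzero and has content one.
\end{lemma}

\begin{proof}
Homogenize with a variable $u$, so that $V_d$ consists of the forms of degree
$(d+1)n-1$. Call a monomial {\it reduced} if its three exponents are less than
$n$. The reduced monomials of degree $2n-1$ are the quotients of $(stu)^{n-1}$
by the monomials of degree $n-2$, so there are $r$ of them. Take them as the
$w_l$, and let $(x_1,x_2,x_3)=(s^n,t^n,u^n)$.

Each monomial of $V_d$ is, in exactly one way, a monomial in $x_1,x_2,x_3$
times a reduced monomial. The degree of the latter is at most $3n-3$ and is
congruent to $-1$ modulo $n$, so it is $n-1$ or $2n-1$. Hence each monomial of
$V_d$ occurs exactly once as a column.
\end{proof}

\begin{theorem}[D'Andrea]\label{mtp}
For every $d\geq1$ and every $\ii$,
$$|MS^d_\ii|=\pm\,|MP_\ii|^{(d+1)d/2}\ \Res(x_1,x_2,x_3)^{(d+1)d(d-1)/6}.$$
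\end{theorem}

\begin{proof}
Let $f_1,\dots,f_e$ be the $N+r=n^2$ polynomials $x_3\mu$ ($\mu\in B$) and
$w_1,\dots,w_r$, and let $y$ consist of the coefficients of $x_3$ and of the
$w_l$. Sections \ref{prelim} and \ref{roots} cover the triangular case. Beyond
them, the proofs of Proposition \ref{key} and Theorem \ref{mt} use only three
properties of the matrices:
\begin{enumerate}
\item their columns are (\ref{colA}) and (\ref{colB});
\item a permutation of $x_1,x_2,x_3$ permutes their columns;
\item their determinants are nonzero and have content one.
\end{enumerate}
The matrices $MS^d_w$ have the first two by definition, and the third by Lemma
\ref{unit2}. Those proofs therefore give, word for word,
$$|MS^d_w|=\pm\,|MS^1_w|^a\ \Res(x_1,x_2,x_3)^b.$$
This is a polynomial identity, so we may specialize the $w_l$ to the
polynomials $x_4\mu$, $\mu\in B\setminus\ii$.
\end{proof}

\begin{corollary}[Conjecture 6.2 of \cite{CGZ}]
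$|MS^2_\ii|=\pm\,|MP_\ii|^3\,\Res(x_1,x_2,x_3)$.
\end{corollary}

\begin{remark}
In the arXiv version of \cite{D1}, the two exponents of the triangular formula
are interchanged. This is a misprint, as one sees from the case $d=1$, or from
the corollary for $d=2$ drawn there.
\end{remark}

\subsection{Moving Quadrics for Triangular Surfaces}

Suppose that $|MP_\ii|\neq0$. For $\mu\in\ii$, write $x_4\mu$ in terms of the
columns of $MP_\ii$. For $\mu\notin\ii$, write $x_4^2\mu$ in terms of the
columns of $MS^2_\ii$. This gives $n$ moving planes and $r$ moving quadrics
which follow the surface. Let $G$ be the determinant of their coefficient
matrix $(A_{\nu\mu})$. Its degree is $n+2r=e$. At $X=(0,0,0,1)$ the matrix is
triangular with ones on the diagonal, if $\ii$ is listed first. Thus (\ref{G})
holds, and so does Theorem \ref{mq}, whose proof uses nothing else about $G$.

Corollary \ref{valid} follows in the same way for a triangular surface without
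base points which is followed by exactly $n$ linearly independent moving
planes, provided that some $|MP_\ii|$ is nonzero. To find such an $\ii$, note
that the $4N$ polynomials $x_i\mu$ span $V_1$, whose dimension is $4N-n$. Those
with $i\leq3$ are linearly independent: three ternary forms of degree $n$
without common zeros are a regular sequence, and so have no syzygy of degree
$n-1$. They can therefore be completed to a basis by $r$ of the polynomials
$x_4\mu$ (cf.\ \cite[Lemma 5.2]{CGZ}).

\end{document}
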